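\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fat}{\Delta^{\mathrm{fat}}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\tfib}{tfib}

\begin{document}

\title[Stable embedding layers and the Pontryagin--Thom collapse]{The layers of the stable embedding tower and the Pontryagin--Thom collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malin proved that the layers of the stable embedding tower for $\Emb(M,N)$ depend only on the relative tangential homotopy type of $N$. We give a shorter and more elementary proof. From a single Pontryagin--Thom collapse we write down four maps of spaces which connect the suspended configuration spaces of two tangentially equivalent manifolds and commute strictly with forgetting points. Excision and Poincar\'e duality show that they are homology isomorphisms. The argument does not require the manifolds to be tame.
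\end{abstract}
\maketitle

\section{Introduction}

Manifold calculus \cite{weiss} approximates a presheaf $H$ of pointed spaces on a smooth manifold $M$ by a tower $\dots\to T_1H\to T_0H$. Its $k$th layer $D_kH$ is the homotopy fiber of $T_kH\to T_{k-1}H$. The stable embedding towers are those of the presheaves
\[H_N=G(\Sigma^\infty_+\Emb(-,N)),\]
where $N$ is a smooth manifold and $G:\mathrm{Sp}\to\mathrm{Top}_*$ preserves weak equivalences. Their layers are assembled from the framed configuration spaces of $N$ and the maps which forget points.

Configuration spaces are not homotopy invariants, even of closed manifolds \cite{LS}. Their suspension spectra are, by work of Aouina--Klein \cite{AK} and, equivariantly, of Knudsen \cite{knudsen} and Malin \cite{malin1}. Arone proved an invariance result for the stable orthogonal tower of parallelizable manifolds \cite[Corollary 1.13]{arone}. Malin then showed that the layers of $H_N$ are relative tangential homotopy invariants of $N$ \cite[Theorem 1.3]{malin2}. The goal of this paper is a direct proof of that theorem, in a slightly more general form.

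\begin{thm}\label{thm:main}
Let $f:N\to N'$ be a proper homotopy equivalence of smooth $n$-manifolds such that $f^*TN'\cong TN$. Let $M$ be a smooth manifold, and let $G:\mathrm{Sp}\to\mathrm{Top}_*$ be a functor which preserves weak equivalences. Then for every $k\geq 1$, the presheaves $D_kH_N$ and $D_kH_{N'}$ on $M$ are connected by a zigzag of natural weak equivalences.
\end{thm}

The bottom stage $T_0H_N=G(\Sigma^\infty_+*)$ does not depend on $N$ at all. Attaching collars recovers the original statement.

\begin{cor}[Malin]\label{cor:main}
Let $N,N'$ be the interiors of compact smooth manifolds $\bar N,\bar N'$. If there is a homotopy equivalence of pairs $f:(\bar N,\partial\bar N)\to(\bar N',\partial\bar N')$ with $f^*T\bar N'\cong T\bar N$, then the towers of $H_N$ and $H_{N'}$ have equivalent layers.
\end{cor}

The difficulty is that $f$ induces no map of configuration spaces, while the comparison has to respect all the forgetful maps at once. The proof in \cite[Sections 9--12]{malin2} passes to Spanier--Whitehead duals. It compares the dual cubes through the Spivak fibration of a bundle over the mapping cylinder of $f$, which calls for regular neighborhoods, relative fibrations over fibrations, and a cofibrancy analysis. More recently, Idrissi \cite[Proposition 1.4.10]{idrissi} refined the duality argument of \cite{malin1}, for the closed manifolds he considers, to a coherent equivalence of parametrized spectra. His equivalence needs no tangential hypothesis and carries more structure than ours. It is constructed by fiberwise duality, in the setting of $\infty$-categories.

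We do not dualize any spectra, and we have no homotopies to make coherent. Instead, we embed $N$ in $N'\times D^d\subset N'\times S^d$. The fat diagonal of $N$ is then a subset of the thickened fat diagonal of $N'$, so one complement is a subset of the other. This inclusion is our substitute for a map of configuration spaces. The projection $N'\times S^d\to S^d$ models forgetting a point of $N'$, and the collapse map $u:N'\times S^d\to S^d$ of the embedding models forgetting a point of $N$. The map $(y,v)\mapsto(y,u(y,v))$ intertwines the two strictly. The result is the zigzag \eqref{eq:zigzag}, and the rest of the comparison takes place in ordinary homology.

Several ingredients are borrowed. Embedding $N$ in a thickening of $N'$ with trivial normal bundle goes back to Mazur \cite{mazur}, and our degree computation is a variant of Atiyah's proof that stable normal bundles are fiber homotopy invariant \cite{atiyah}. That proper homotopies preserve fat diagonals is the standard reason for the invariance of the homology of configuration spaces; see \cite[Section 1]{malin1} and \cite[Section 2.2]{GH}. Mapping cones of complements come from Dold--Puppe \cite{DP}, and \cite[Section 12]{malin2} already uses them, together with the device of keeping a spare coordinate for each forgotten point. Section \ref{sec:layers} is standard manifold calculus, and Sections \ref{sec:duality} and \ref{sec:cubes} contain the comparison. We use no result of \cite{malin2}, and we do not discuss its independent results on operads.

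Manifolds are second countable and, apart from $\bar N$ and $\bar N'$, have no boundary. Spaces are compactly generated. We take $\mathrm{Sp}$ to be orthogonal spectra, though any standard model would do. The functor $G$ need not be continuous.

\section{The layers of the tower}\label{sec:layers}

In this section, we reduce Theorem \ref{thm:main} to a statement about cubes of labeled configuration spaces. The reduction is a form of Weiss's description of the layers \cite[Sections 8--9]{weiss}. We include proofs in order to keep track of naturality.

Let $m=\dim M$. For $W\subset M$ open, $\cO_k(W)$ is the poset of open subsets of $W$ diffeomorphic to a disjoint union of at most $k$ copies of $\R^m$, and
\[T_kH(W)=\holim_{U\in\cO_k(W)}H(U).\]
Suppose that $H$ sends isotopy equivalences in $\cO_k(M)$ to weak equivalences, as $H_N$ does. We quote two facts.
\begin{enumerate}
\item[(W1)] For $j\le k$, the map $T_jH(W)\to\holim_{U\in\cO_k(W)}T_jH(U)$ is a weak equivalence \cite[3.8, 4.1, 5.1, 6.1]{weiss}.
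\item[(W2)] If a poset $\cQ$ is a finite union of downward closed subsets $\cQ_i$, then the homotopy limit of a presheaf over $\cQ$ maps by a weak equivalence to the homotopy limit, over nonempty sets $R$ of indices, of its homotopy limits over the $\bigcap_{i\in R}\cQ_i$ \cite[Lemma 4.2]{weiss}.
\end{enumerate}

\begin{dfn}
The category $\cI_k\subset\cO_k(M)$ consists of the sets with exactly $k$ components and the inclusions which are bijective on $\pi_0$. For $U\in\cI_k$ and $J\subset\pi_0U$, we write $U_J$ for the union of the components in $J$. A presheaf $L$ of pointed spaces on $\cI_k$ extends to a presheaf $L^0$ on $\cO_k(M)$ by sending all other objects to a point and all other inclusions to constant maps.
\end{dfn}

This is well defined because a composite in $\cO_k(M)$ lies in $\cI_k$ exactly when both factors do. Write $\tfib$ for the total homotopy fiber of a cube.

\begin{prp}[Weiss]\label{prp:layers}
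Let $L_H(U)=\tfib_{J\subset\pi_0U}H(U_J)$ for $U\in\cI_k$. There is a zigzag of weak equivalences, natural in $W$,
\[D_kH(W)\simeq\holim_{U\in\cO_k(W)}L_H^0(U).\]
\end{prp}

\begin{proof}
Pass to singular complexes. Restricting a homotopy limit to a subposet is then a fibration, so we may take $D_kH$ to be the strict fiber of $T_kH\to T_{k-1}H$. By (W1), it suffices to compare $D_kH$ with $L_H^0$ on $\cO_k(M)$.

For $U\in\cI_k$, let $\cQ(U)=\bigcup_{J\neq\pi_0U}\cO_k(U_J)$, and let $L(U)$ be the strict fiber of $T_kH(U)\to\holim_{\cQ(U)}H$. If an inclusion $V\subset U$ in $\cO_k(M)$ is not in $\cI_k$, then $V$ misses a component of $U$, so $\cO_k(V)\subset\cQ(U)$. In particular $\cO_{k-1}(U)\subset\cQ(U)$. Hence $L^0$ is a subpresheaf of $D_kH$.

For $V\in\cO_{k-1}(M)$, both $T_kH(V)$ and $T_{k-1}H(V)$ are equivalent to $H(V)$, so $D_kH(V)$ is contractible. For $U\in\cI_k$, it follows from this and (W2) that all three maps
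\[\holim_{\cQ(U)}H\longrightarrow\holim_{J\neq\pi_0U}T_kH(U_J)\longrightarrow\holim_{J\neq\pi_0U}T_{k-1}H(U_J)\longleftarrow T_{k-1}H(U)\]
are weak equivalences. Thus $\holim_{\cQ(U)}H\to T_{k-1}H(U)$ is one too, and so is $L^0\subset D_kH$. The first of the three maps also shows that
\[L(U)\longrightarrow\tfib_{J}T_kH(U_J)\longleftarrow L_H(U)\]
are weak equivalences. They are natural on $\cI_k$, so $L^0\simeq L_H^0$.
\end{proof}

\begin{dfn}
A \emph{family of labels} is a family $\Phi=(\Phi_i)_{i\in I}$ of $\GL_n$-spaces indexed by a nonempty finite set. A morphism of families is a bijection of index sets together with equivariant maps. Let $TN[\Phi_i]\to N$ be the bundle with fiber $\Phi_i$ associated to $TN$. For $J\subset I$, let $\fat(N^J)\subset N^J$ consist of the tuples with a repeated entry, let $F(N,J)$ be its complement, and put
\[F^\Phi(N,J)=\Big(\prod_{j\in J}TN[\Phi_j]\Big)\Big|_{F(N,J)}.\]
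Forgetting points and their labels makes this a contravariant $I$-cube.
\end{dfn}

The family we need is $\Phi(U)=(\Emb(U_i,\R^n))_{i\in\pi_0U}$, which is a contravariant functor of $U\in\cI_k$.

\begin{prp}\label{prp:labels}
There is a zigzag of weak equivalences $\Emb(U_J,N)\simeq F^{\Phi(U)}(N,J)$, natural in $U\in\cI_k$ and $J\subset\pi_0U$.
\end{prp}

\begin{proof}
For any family $\Phi$, put $B^\Phi=\Emb(J\times\R^n,N)\times_{\GL_n^J}\prod_{j\in J}\Phi_j$. Taking derivatives at the origins is an equivariant weak equivalence from $\Emb(J\times\R^n,N)$ to the space of framed configurations, and both are principal $\GL_n^J$-bundles. It therefore induces a natural weak equivalence $B^\Phi\to F^\Phi(N,J)$.

Composition of embeddings gives a natural map $c:B^{\Phi(U)}\to\Emb(U_J,N)$. To see that it is a weak equivalence, identify each $U_i$ with $\R^m$, and let $\Lambda_i\subset\Emb(U_i,\R^n)$ be the linear injections. In
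\[B^\Lambda\longrightarrow B^{\Phi(U)}\xrightarrow{\ c\ }\Emb(U_J,N)\longrightarrow F^\Lambda(N,J),\]
the inclusion on the left and the derivative at the origins on the right are weak equivalences, by shrinking disks. The composite is the weak equivalence of the previous paragraph.
\end{proof}

\section{Duality and the collapse map}\label{sec:duality}

In this section, we record the form of Poincar\'e duality that we need and construct the collapse map associated to $f$.

\begin{lem}\label{lem:duality}
Let $A\subset B$ be closed subsets of a manifold $Y$ such that the inclusion $A\to B$ is a proper homotopy equivalence. For any fiber bundle $E\to Y$, the inclusion $E|_{Y-B}\to E|_{Y-A}$ is an isomorphism on integral homology.
\end{lem}

\begin{proof}
By the Serre spectral sequence, it is enough to show that $Y-B\to Y-A$ is an isomorphism on homology with coefficients in every local system $\mathcal L$ on $Y$. Let $w$ be the orientation system of $Y$. Poincar\'e duality \cite{bredon,spanier} gives isomorphisms
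\[H_p(W;\mathcal L)\cong H_c^{\dim Y-p}(W;\mathcal L\otimes w)\]
for open $W\subset Y$, natural with respect to inclusions. Compactly supported cohomology with local coefficients is a proper homotopy invariant, so the restriction $H_c^*(B;\mathcal L\otimes w)\to H_c^*(A;\mathcal L\otimes w)$ is an isomorphism. Now apply the five lemma to the long exact sequences in $H_c^*$ of the closed subsets $B$ and $A$ of $Y$.
\end{proof}

From now on, fix $f$ as in Theorem \ref{thm:main}. After a proper homotopy, we may assume that it is smooth. For $d\geq1$, let $D\subset\R^d$ be the closed unit disk, and put
\[S=\R^d\cup\{\infty\},\qquad X=N'\times S,\]
with projections $\pi:X\to N'$ and $s:X\to S$.

\begin{prp}\label{prp:collapse}
For $d$ large, there are an open embedding $e:N\times\R^d\to X$ and a map $u:X\to S$ with the following properties.
\begin{enumerate}
\item[(a)] $N_0=e(N\times0)$ is a closed subset of $N'\times D$, and $\pi e(x,0)=f(x)$.
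\item[(b)] $ue(x,v)=v$, and $u^{-1}(0)=N_0$.
\item[(c)] $(\pi e)^*TN'\cong TN\times\R^d$ as vector bundles over $N\times\R^d$.
\item[(d)] For each $y\in N'$, the map $u_y=u(y,-):(S,S-D)\to(S,S-0)$ is a homology isomorphism.
\end{enumerate}
\end{prp}

\begin{proof}
Choose an embedding $g$ of $N$ in the interior of $D$. As $f$ is proper, $(f,g)$ is an embedding onto a closed submanifold $N_0\subset X$. Its normal bundle $\nu$ satisfies
\[TN\oplus\nu\cong f^*TN'\oplus\R^d\cong TN\oplus\R^d.\]
So $\nu$ is stably trivial, and it is trivial once we increase $d$. Choose a tubular disk bundle around $N_0$ which is closed in $X$, and let $e$ parametrize its interior. Let $u$ be the Pontryagin--Thom collapse, given by $ue(x,v)=v$ and by $\infty$ off the image of $e$. This gives (a) and (b), and (c) holds because $\pi e$ is homotopic to $(x,v)\mapsto f(x)$.

For (d), define
\begin{equation}\label{eq:phi}
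\varphi:X\to X,\qquad\varphi(y,v)=(y,u(y,v)),
\end{equation}
and consider the maps of pairs
\[N'\times(S,S-D)\ \subset\ (X,X-N_0)\xrightarrow{\ \varphi\ }N'\times(S,S-0).\]
Since $f$ and $N'\times D\to N'$ are proper homotopy equivalences, so is $N_0\subset N'\times D$. Thus the first map is a homology isomorphism by Lemma \ref{lem:duality}. By excision, so is $e:N\times(\R^d,\R^d-0)\to(X,X-N_0)$. The maps of pairs $(x,v)\mapsto(\pi e(x,\tau v),v)$, for $\tau\in[0,1]$, form a homotopy from $(x,v)\mapsto(f(x),v)$ to $\varphi e$. Hence $\varphi e$ is a homology isomorphism, and therefore so is the second map.

In degree $d$, the displayed composite is thus an automorphism of $H_0(N')$. On the summand given by the component of $y$, it is multiplication by the degree of $u_y$. So this degree is $\pm1$.
\end{proof}

We fix $d$, $e$, $u$ and the isomorphism in (c) once and for all.

\section{Cubes of labeled configuration spaces}\label{sec:cubes}

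In this section, we compare the cubes $F^\Phi(N,-)$ and $F^\Phi(N',-)$ and deduce the main theorem. Fix a family of labels $\Phi$ indexed by $I$. For $J\subset I$, let
\[Y_J=X^J\times S^{I-J},\]
and let $E_J\to Y_J$ be the pullback of $\prod_{j\in J}TN'[\Phi_j]$ along the projection $Y_J\to(N')^J$. We regard $X^J$ as the closed subset $X^J\times0$ of $Y_J$.

\begin{dfn}\label{dfn:cube}
Suppose we are given a closed subset $Z\subset X$, a map $p$ from $Z$ to a manifold, and a map $t:X\to S$ with $t^{-1}(0)\subset Z$. Let $\Delta_J\subset Z^J$ consist of the tuples with $p(z_i)=p(z_j)$ for some $i\neq j$. The contravariant $I$-cube $C(Z,p,t)$ of pointed spaces is
\[J\longmapsto\operatorname{cone}\big(E_J|_{Y_J-Z^J}\longrightarrow E_J|_{Y_J-\Delta_J}\big),\]
based at the cone point. For $J'\subset J$, the structure map applies $t$ to the coordinates in $J-J'$ and forgets their labels.
\end{dfn}

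The structure maps are well defined: since $t^{-1}(0)\subset Z$, the preimages of $Z^{J'}$ and $\Delta_{J'}$ under $Y_J\to Y_{J'}$ lie in $Z^J$ and $\Delta_J$, respectively. They compose strictly. We use three instances:
\[C_1=C(N'\times0,\pi,s),\qquad C_2=C(N'\times D,\pi,u),\qquad C_3=C(N_0,\mathrm{id},u).\]
Let $K_I$ be the mapping cone of $(\R^d)^I-0\to(\R^d)^I$, which has the pointed homotopy type of $S^{d|I|}$. For a space $A$, the mapping cone of the pair $A\times((\R^d)^I,(\R^d)^I-0)$ is $A_+\wedge K_I$.

\begin{prp}\label{prp:zigzag}
There are maps, natural in $\Phi$ and in $J\subset I$,
\begin{equation}\label{eq:zigzag}
F^\Phi(N',J)_+\wedge K_I\xrightarrow{\alpha'}C_1(J)\xleftarrow{\beta}C_2(J)\xrightarrow{\gamma}C_3(J)\xleftarrow{\alpha}F^\Phi(N,J)_+\wedge K_I,
\end{equation}
each of which is an isomorphism on integral homology.
\end{prp}

\begin{proof}
Each map will be defined coordinate by coordinate, by a rule that does not involve $\Phi$ or an ordering of $I$. Naturality in $\Phi$ is therefore automatic. The letters (a)--(d) refer to Proposition \ref{prp:collapse}.

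\smallskip
\emph{The maps $\alpha$ and $\alpha'$.} With $\Delta_J$ as in $C_3$, consider the open embedding
\[F(N,J)\times(\R^d)^I\to Y_J-\Delta_J,\qquad(x,v)\mapsto\big((e(x_j,v_j))_{j\in J},(v_i)_{i\in I-J}\big).\]
It carries $F(N,J)\times0$ onto the closed subset $N_0^J-\Delta_J$. By (c), it lifts to an open embedding of $F^\Phi(N,J)\times(\R^d)^I$ in $E_J$. Let $\alpha$ be the induced map of cones. It is a homology isomorphism by excision, and it is a map of cubes because $ue(x,v)=v$. The same construction gives $\alpha'$, with $e$ replaced by the inclusion $N'\times\R^d\subset X$ and $u$ replaced by $s$.

\smallskip
\emph{The map $\beta$.} Apply the map $\varphi$ of \eqref{eq:phi} to the coordinates in $J$. We have $\pi\varphi=\pi$ and $\varphi^{-1}(N'\times0)=N_0\subset N'\times D$, so this induces a map $\beta:C_2(J)\to C_1(J)$. It is a map of cubes because $s\varphi=u$.

Write $Y_J=(N')^J\times S^I$. For both $C_1$ and $C_2$, the open subset $F(N',J)\times S^I$ of $Y_J-\Delta_J$ contains $Z^J-\Delta_J$. By excision, $\beta$ agrees on homology with a map
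\[F^\Phi(N',J)\times(S^I,S^I-(D^J\times0))\longrightarrow F^\Phi(N',J)\times(S^I,S^I-0)\]
over $F^\Phi(N',J)$. On the fiber over a labeled configuration $(y_j)$, this map is $\prod_{j\in J}u_{y_j}\times\mathrm{id}$, which is a homology isomorphism by (d) and the K\"unneth theorem. So $\beta$ is one as well, by the Serre spectral sequence.

\smallskip
\emph{The map $\gamma$.} By (a), the closed subsets of $Y_J$ which define $C_3$ are contained in those which define $C_2$:
\begin{equation}\label{eq:incl}
N_0^J\subset(N')^J\times D^J,\qquad\fat(N_0^J)\subset\fat((N')^J)\times D^J.
\end{equation}
The identity of $E_J$ therefore induces a map $\gamma:C_2(J)\to C_3(J)$. It is a map of cubes because both cubes use $u$.

Projecting away $D^J$, which is a proper homotopy equivalence, turns the inclusions \eqref{eq:incl} into $f^J$ and its restriction to the fat diagonals. Applying a proper map or a proper homotopy in every coordinate at once preserves fat diagonals, so these two maps are proper homotopy equivalences. Hence so are both inclusions \eqref{eq:incl}. Apply Lemma \ref{lem:duality} to each of them, with the bundle $E_J\to Y_J$. The five lemma then shows that $\gamma$ is a homology isomorphism.
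\end{proof}

\begin{thm}\label{thm:cubes}
The cubes $\Sigma^\infty_+F^\Phi(N,-)$ and $\Sigma^\infty_+F^\Phi(N',-)$ are connected by a zigzag of weak equivalences which is natural in $\Phi$.
\end{thm}

\begin{proof}
The spaces in \eqref{eq:zigzag} are mapping cones, hence well pointed. By the stable Hurewicz theorem, $\Sigma^\infty$ turns the four maps into weak equivalences. Now apply $\operatorname{Map}_*(K_I,R(-))$, where $R$ is a functorial fibrant replacement of spectra. Since $K_I$ is a homotopy sphere, this functor preserves weak equivalences, and the unit
\[\Sigma^\infty_+A\longrightarrow\operatorname{Map}_*\big(K_I,R\Sigma^\infty(A_+\wedge K_I)\big)\]
is a weak equivalence. The unit is natural in the space $A$ and in bijections of $I$, so it identifies the two ends with the required cubes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prp:labels}, for $N$ and for $N'$, and Theorem \ref{thm:cubes}, for $\Phi=\Phi(U)$, give a zigzag of weak equivalences
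\[\Sigma^\infty_+\Emb(U_J,N)\simeq\Sigma^\infty_+\Emb(U_J,N')\]
which is strictly natural in $U\in\cI_k$ and $J\subset\pi_0U$. Applying $G$ and taking total homotopy fibers gives a zigzag $L_{H_N}\simeq L_{H_{N'}}$ of presheaves on $\cI_k$, and hence a zigzag $L_{H_N}^0\simeq L_{H_{N'}}^0$ on $\cO_k(M)$. The theorem follows from Proposition \ref{prp:layers}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Identify $N$ with $\bar N\cup(\partial\bar N\times[0,\infty))$, and likewise for $N'$. A map of pairs extends to a proper map by taking the product of its boundary values with the identity of $[0,\infty)$. A homotopy of pairs extends to a proper homotopy in the same way. So $f$ extends to a proper homotopy equivalence $N\to N'$. The isomorphism of tangent bundles extends because $\bar N$ is a deformation retract of $N$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
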